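\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Plantholt's Theorem for Split Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph of maximum degree $\Delta$ whose vertices can be partitioned into a clique and an independent set. We prove that the edges of $G$ can be properly colored with $\Delta$ colors unless $\Delta$ is even and some closed neighborhood spans more than $\Delta^2/2$ edges. This settles the conjecture of Figueiredo, Meidanis and Mello for split graphs, with no restriction on $\Delta$. Graphs with a vertex adjacent to all others were classified by Plantholt (J.\ Graph Theory 5 (1981), 45--53), and split graphs with odd $\Delta$ by Chen, Fu and Ko (J.\ Combin.\ Math.\ Combin.\ Comput.\ 17 (1995), 137--146). Our theorem contains both results. It holds for every graph, chordal or not, with a vertex cover that can be made into a clique without raising the maximum degree.
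\end{abstract}

\noindent\textbf{Keywords:} Chromatic Index, Split Graph, Overfull Graph, Plantholt's Theorem, Amalgamation, Detachment

\noindent\textbf{MSC:} 05C15, 05C70, 05B15

\section{Introduction}
Unless they are called multigraphs, our graphs are finite and simple and have at least one edge. We write $[k]:=\{1,\dots,k\}$, and $\Delta$ is the maximum degree of the graph $G$ under discussion. The open and closed neighborhoods of a vertex $v$ are $N(v)$ and $N[v]$, and $e(W)$ is the number of edges with both ends in $W\subseteq V(G)$. A {\it $k$-edge-coloring} gives each edge a color from $[k]$ so that edges with a common end get different colors. The least possible $k$ is the {\it chromatic index} $\chi'(G)$. By Vizing's theorem \cite{Vizing}, either $\chi'(G)=\Delta$ and $G$ is {\it Class 1}, or $\chi'(G)=\Delta+1$ and $G$ is {\it Class 2}. Deciding which is NP-complete \cite{Holyer}. A graph is {\it split} if its vertices can be partitioned into a clique and an independent set.

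This paper solves the following problem.
\begin{problem}\label{prob}
Determine which split graphs are Class 1.
\end{problem}
Its algorithmic form is an open entry in Johnson's 1985 table of graph classes \cite{Johnson}. A graph is {\it neighborhood-overfull} if some vertex $v$ of degree $\Delta$ satisfies $e(N[v])>\Delta\lfloor(\Delta+1)/2\rfloor$. This can happen only for even $\Delta$, and then it says that $e(N[v])>\Delta^2/2$. A color appears on at most $\lfloor(\Delta+1)/2\rfloor$ edges inside $N[v]$, so such a graph is Class 2. Figueiredo, Meidanis and Mello \cite{FMM} conjectured that there is no other obstruction for chordal graphs, and in particular for split graphs. The model for their conjecture is the next result, whose case of odd $\Delta$ is just the existence of a 1-factorization of $K_{\Delta+1}$.
\begin{theorem}[\cite{Plantholt}]\label{plantholt}
A graph with maximum degree $\Delta$ and exactly $\Delta+1$ vertices is Class 2 if and only if $\Delta$ is even and the graph has more than $\Delta^2/2$ edges.
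\end{theorem}
Chen, Fu and Ko settled one half of Problem \ref{prob}.
\begin{theorem}[\cite{CFK}]\label{cfk}
Every split graph with odd maximum degree is Class 1.
\end{theorem}
For even $\Delta$, the conjecture has been verified for split-indifference graphs \cite{OMS}, for split-comparability and split-interval graphs \cite{GCAS}, and for split graphs of stretch index 2 \cite{CFK1}. Further families of Class 1 split graphs appear in \cite{AMM,CFK2}.

Very recently, Chen, Folz and Shan \cite{CFS} proved that every Class 2 graph of sufficiently large order $n$ with $\Delta\ge 2\lfloor (n-1)/8\rfloor$ has a subgraph $H$ with more than $\Delta\lfloor |V(H)|/2\rfloor$ edges. Although the order of a split graph can be far larger than $\Delta$, their theorem bears on Problem \ref{prob}. A critical graph with a vertex cover of size at most $\Delta+1$ has at most $\Delta(\Delta+1)$ edges, and hence at most $3\Delta$ vertices by Woodall's bound on the average degree \cite{Woodall}. So for all graphs considered below, an overfull criterion can be deduced from \cite{CFS} once $\Delta$ is sufficiently large. What we add is a solution for {\it every} $\Delta$. The proof is elementary and does not use \cite{CFS}.

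A {\it split cover} of $G$ is a vertex cover $Q$ in which every vertex has at most $\Delta+1-|Q|$ neighbors outside $Q$. In other words, $Q$ can be made into a clique without raising the maximum degree. Given a split cover, we put
\[
S:=V(G)\setminus Q,\qquad q:=|Q|,\qquad d:=\Delta+1-q .
\]
Then $S$ is independent and $|S|\ge d\ge0$. The clique of a split graph is a split cover, and so is the whole vertex set of a graph in Theorem \ref{plantholt}. In general no condition is placed on the graph induced by $Q$.

Suppose that $\Delta$ is even, and let $T\subseteq S$ have $d$ vertices, so that $|Q\cup T|=\Delta+1$. If $e(Q\cup T)>\Delta^2/2$, then fewer than $\Delta/2$ pairs in $Q\cup T$ are nonadjacent. Some vertex $v$ of this set lies in none of these pairs. Then $Q\cup T=N[v]$, and $G$ is neighborhood-overfull. Thus if $G$ is not neighborhood-overfull, then
\begin{equation}\label{adm}
e(Q\cup T)\le \Delta^2/2\qquad \forall\, T\subseteq S \text{ with } |T|=d .
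\end{equation}
We call $G$ {\it admissible} (with respect to $Q$) if $\Delta$ is odd, or if $\Delta$ is even and \eqref{adm} holds. We can now state the main theorem.

\begin{theorem}\label{main}
For a graph $G$ with a split cover $Q$, the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $G$ is Class 1.
\item[\textup{(ii)}] $G$ is not neighborhood-overfull.
\item[\textup{(iii)}] $G$ is admissible.
\end{enumerate}
\end{theorem}

\begin{remark}
The bound $\Delta+1-|Q|$ in the definition of a split cover cannot be increased. Let $\Delta\ge3$ be odd, subdivide one edge of $K_{\Delta+1}$, and let $Q$ be the set of original vertices. Each vertex of $Q$ has at most $1=\Delta+2-|Q|$ neighbor outside $Q$, and the graph is not neighborhood-overfull. Yet it is Class 2, since it has $\Delta+2$ vertices and $\Delta(\Delta+1)/2+1$ edges.
\end{remark}

Our method is the one that Bahmanian and Hilton \cite{BH} used to extend Cruse's theorem \cite{Cruse} on symmetric latin squares. One amalgamates the uncolored vertices of a clique, decides which colors each remaining vertex sends to the amalgamated vertex, and then detaches. This requires many interchangeable vertices, which a split graph need not have. To create them, we repeatedly replace two neighborhoods in $S$ by their union and their intersection. A coloring of the new graph always yields a coloring of the old one. If we reach an inadmissible graph, we step back once. At that point more than half of the clique can be amalgamated, and only a parity condition on the colors remains.

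Section \ref{pre} contains the two tools, and Theorem \ref{main} is proved in Section \ref{proofsec}. Section \ref{corsec} gives some consequences and two open problems.

\section{Prerequisites}\label{pre}
An assignment of colors to edges is {\it proper at} a vertex if the edges at that vertex have distinct colors. For $Y\subseteq V(G)$, the {\it amalgamation} $G/Y$ is the multigraph obtained by deleting the edges inside $Y$ and identifying the vertices of $Y$ into a new vertex $\alpha$. To {\it detach} $\alpha$ is to share its edges among new vertices $\alpha_1,\dots,\alpha_{|Y|}$ and to join these vertices pairwise.

The first tool is a special case of the detachment lemma used in \cite{BH}, which is \cite[Theorem 4.1]{Bah}. We include a proof, since it is short and gives an algorithm.

\begin{lemma}\label{detach}
Let $Y$ be a clique with $y\ge1$ vertices in a graph $G$. Let $W_1,\dots,W_h$ be disjoint subsets of $V(G)\setminus Y$, of which at most one is not a singleton. Assume that each vertex of $Y$ has exactly one neighbor in each $W_i$ and no other neighbor outside $Y$, and put $k=h+y-1$. Suppose that the edges of $G/Y$ are given colors from $[k]$, properly at every vertex other than $\alpha$, and that the number $p_\ell$ of edges of color $\ell$ at $\alpha$ satisfies
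\begin{equation}\label{parity}
p_\ell\le y\quad\text{and}\quad p_\ell\equiv y \pmod 2\qquad\forall \ell\in[k].
\end{equation}
Then $G$ has a $k$-edge-coloring.
\end{lemma}

\begin{proof}
We first prove the following statement by induction on $y$.
\begin{quote}
Let $E_1,\dots,E_h$ be disjoint sets of $y$ objects each, colored from $[k]$, where $k=h+y-1$. Suppose that the total number $p_\ell$ of objects of color $\ell$ satisfies \eqref{parity}. Then we can number each $E_i$ as $e_{i1},\dots,e_{iy}$, and color the edges of the complete graph on $\alpha_1,\dots,\alpha_y$ from $[k]$, so that for each $j$ the objects $e_{1j},\dots,e_{hj}$ and the edges at $\alpha_j$ all have different colors.
\end{quote}
If $y=1$, then every $p_\ell$ equals 1 and there is nothing to prove. Let $y\ge2$. We form a bipartite multigraph with $[k]$ on one side and vertices $u_1,\dots,u_k$ on the other. For $i\le h$, each object of $E_i$ gives an edge from its color to $u_i$. We add $y-p_\ell$ further edges at each color $\ell$. There are $y(k-h)=y(y-1)$ of these in all, and we attach $y$ of them to each of $u_{h+1},\dots,u_k$. The multigraph is $y$-regular, so it has a perfect matching.

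For $i\le h$, let $e_{iy}$ be the object corresponding to the matching edge at $u_i$. Let $E_{h+1}$ consist of $y-1$ new objects, carrying the colors matched to $u_{h+1},\dots,u_k$. Each of these colors has $p_\ell<y$, and so $p_\ell\le y-2$ by parity. Now delete the objects $e_{iy}$ and add $E_{h+1}$. The count of each color in $E_{h+1}$ rises by one, and the count of every other color falls by one. Hence the hypothesis holds for $h+1$ sets of size $y-1$. Apply the induction hypothesis, and give $\alpha_j\alpha_y$ the color of $e_{h+1,j}$ for $j<y$. This proves the statement.

Now let $E_i$ be the set of edges between $\alpha$ and $W_i$, and detach $\alpha$ by moving $e_{ij}$ to $\alpha_j$. We obtain a properly colored graph in which each $\alpha_j$ has exactly one neighbor in each $W_i$. Each vertex of $W_i$ has as many neighbors among the $\alpha_j$ as it had in $Y$. Since at most one $W_i$ is not a singleton, this graph is isomorphic to $G$.
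\end{proof}

As a first application we color the {\it complete split graph} $C(q,d)$, in which a clique $Q$ of size $q\geq 1$ is joined completely to an independent set $\{s_1,\dots,s_d\}$ with $d\ge1$. The result is also contained in Theorem \ref{plantholt}.

\begin{theorem}\label{complete}
Let $\Delta=q+d-1$. If $\Delta$ is odd or $d(d-1)\ge\Delta$, then $C(q,d)$ has a $\Delta$-edge-coloring.
\end{theorem}

\begin{proof}
For odd $\Delta$, restrict a 1-factorization of $K_{\Delta+1}$. Let $\Delta$ be even, so that $q\equiv d-1\pmod 2$. Put $c=\min\{q,d-1\}$, and let $c_0\in\{0,1\}$ have the parity of $q$. We have $\Delta\le qd\le q\Delta$ and
\[
(d-1)\Delta-qd=d(d-1)-\Delta\ge0 .
\]
Thus $c_0\Delta\le qd\le c\Delta$, and all three numbers are even. Hence there are integers $p_1,\dots,p_\Delta$ between $c_0$ and $c$, each with the parity of $q$, whose sum is $qd$.

List the colors in order, writing $\ell$ exactly $p_\ell$ times. In $C(q,d)/Q$, give the $i$th entry of the list to an uncolored edge $\alpha s_j$ with $j\equiv i\pmod d$. This is proper at each $s_j$ because $p_\ell\le d$. Lemma \ref{detach}, with $Y=Q$ and $W_j=\{s_j\}$, completes the proof.
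\end{proof}

Let $a,b$ be nonadjacent vertices of $G$, with $A=N(a)$ and $B=N(b)$. The {\it compression} $G_{ab}$ is obtained by replacing the edge $vb$ by $va$ for every $v\in B\setminus A$. In $G_{ab}$ the neighborhoods of $a$ and $b$ are $A\cup B$ and $A\cap B$, and all other degrees are unchanged. This operation is due to Kelmans \cite{Kelmans}. The recoloring in the next proof is the familiar switch between two vertices; see for example \cite{BM,Seacrest}.

\begin{lemma}\label{compress}
If $G_{ab}$ has a $k$-edge-coloring, then so does $G$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a $k$-edge-coloring of $G_{ab}$. Form a digraph on $[k]$ with an arc from $\varphi(vb)$ to $\varphi(va)$ for each $v\in A\cap B$. All in-degrees and out-degrees are at most 1. For $u\in B\setminus A$, the color $\varphi(ua)$ has in-degree 0, because $\varphi$ is proper at $a$. So it begins a maximal directed path $P_u$, possibly of length 0, and these paths are pairwise vertex-disjoint.

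For each $u\in B\setminus A$, replace $ua$ by $ub$ and keep its color. For each $v\in A\cap B$ whose arc lies on one of the paths, exchange the colors of $va$ and $vb$. We now have an assignment of colors to $E(G)$, and the colors at each vertex other than $a$ and $b$ are unchanged.

Consider a path $P_u=\ell_0\ell_1\cdots\ell_j$. Before the change, $a$ had each of $\ell_0,\dots,\ell_j$ once and $b$ had each of $\ell_0,\dots,\ell_{j-1}$ once. The color $\ell_j$ did not occur at $b$, since it has out-degree 0. After the change, $a$ has each of $\ell_0,\dots,\ell_{j-1}$ once and $b$ has each of $\ell_0,\dots,\ell_j$ once. Edges whose colors lie on no path are untouched. Hence the new assignment is proper at $a$ and $b$ as well.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) were shown in the introduction. Let $G$ be admissible. We must find a $\Delta$-edge-coloring. If $d=0$, then $G$ consists of a graph on $\Delta+1$ vertices together with isolated vertices, and Theorem \ref{plantholt} applies. So let $d\ge1$.

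\medskip
\noindent{\bf Making $Q$ a clique.}
Let $\widehat G$ be obtained from $G$ by adding all missing edges inside $Q$. Its maximum degree is $\Delta$. If $\widehat G$ is admissible, we replace $G$ by $\widehat G$.

Otherwise $\Delta$ is even, and some $T$ violates \eqref{adm} in $\widehat G$ but not in $G$. Add missing edges inside $Q$ to $G$, one at a time, until $e(Q\cup T)=\Delta^2/2$. Exactly $\Delta/2$ pairs in $Q\cup T$ are then nonadjacent, so the graph induced by $Q\cup T$ has maximum degree $\Delta$. By Theorem \ref{plantholt} it has a $\Delta$-edge-coloring. Every color class must have exactly $\Delta/2$ edges, so every color is missing at exactly one vertex of $Q\cup T$. Each uncolored edge joins some $v\in Q$ to $S\setminus T$, and $v$ misses at least as many colors as it has uncolored edges. Give the uncolored edges at each $v$ distinct colors missing at $v$. No color is used twice in this step, so we obtain a $\Delta$-edge-coloring, which restricts to $G$.

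We may therefore assume that $Q$ is a clique. For a set $T\subseteq S$ of size $d$, let
\[
\mu_G(T):=\sum_{s\in T}\big(q-\deg_G(s)\big).
\]
The number of nonadjacent pairs in $Q\cup T$ is $\mu_G(T)+\binom d2$. So for even $\Delta$, condition \eqref{adm} says that
\begin{equation}\label{tdef}
\mu_G(T)\ge t\quad\text{for all such }T,\qquad\text{where}\quad t:=\frac{\Delta}{2}-\binom d2=\frac{q-(d-1)^2}{2}.
\end{equation}

Attach new vertices of degree 1 to $Q$, and put them in $S$, until every vertex of $Q$ has exactly $d$ neighbors in $S$. This preserves admissibility. Indeed, for even $\Delta$ the number $t$ is an integer, and a set $T$ containing a new vertex has $\mu_G(T)\ge q-1\ge\lfloor q/2\rfloor\ge t$.

\medskip
\noindent{\bf Compressing.}
Let $\mathcal F$ be the family of graphs on $Q\cup S$ in which $Q$ is a clique, $S$ is independent, and every vertex of $Q$ has exactly $d$ neighbors in $S$. All of them have maximum degree $\Delta$, since $q\le\Delta$. We show that every admissible $G\in\mathcal F$ has a $\Delta$-edge-coloring, by downward induction on
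\[
\Phi(G):=\sum_{s\in S}\deg_G(s)^2\le q^2d .
\]

Suppose first that the sets $N(s)$, $s\in S$, form a chain under inclusion. Each vertex of $Q$ lies in exactly $d$ of them, so $d$ of the sets equal $Q$ and the rest are empty. Thus $G$ is $C(q,d)$ together with isolated vertices. If $\Delta$ is even, then \eqref{tdef} gives $t\le0$, that is, $d(d-1)\ge\Delta$. So Theorem \ref{complete} applies.

Otherwise, choose $a,b\in S$ such that neither of $A=N(a)$ and $B=N(b)$ contains the other, labeled so that $|A|\ge|B|$. Then $G_{ab}\in\mathcal F$ and
\[
\Phi(G_{ab})-\Phi(G)=2\,|A\setminus B|\,|B\setminus A|\ge2 .
\]
If $G_{ab}$ is admissible, we are done by induction and Lemma \ref{compress}. So assume that it is not. Then $\Delta$ is even, and there is a set $T\subseteq S$ of size $d$ with
\[
m:=\mu_{G_{ab}}(T)\le t-1 .
\]
In the rest of the proof we color $G$ directly.

\medskip
\noindent{\bf The vertices to be amalgamated.}
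Put $w:=|B\setminus A|$. Since $|A\setminus B|\ge w$, we have $w\le q/2$. Passing from $G$ to $G_{ab}$ raises the degree of $a$ by $w$ and lowers the degree of $b$ by $w$. As $\mu_G(T)\ge t>m$, it follows that $a\in T$, $b\notin T$ and $\mu_G(T)=m+w$. With $T_0:=T\setminus\{a\}$, we have
\begin{equation}\label{mformula}
m=|Q\setminus(A\cup B)|+\sum_{s\in T_0}\big(q-\deg_G(s)\big).
\end{equation}
Let $\varepsilon:=m+w-t$. From $m<t\le m+w$ and $w-t\le q/2-t=(d-1)^2/2$ we get
\begin{equation}\label{eps}
0\le\varepsilon<w\qquad\text{and}\qquad\varepsilon\le m+(d-1)^2 .
\end{equation}

Let $Y$ be the set of vertices of $Q$ that are adjacent in $G_{ab}$ to every vertex of $T$. Put $X:=Q\setminus Y$, $x:=|X|$ and $y:=|Y|$. A vertex of $Y$ has only $d$ neighbors in $S$. So in $G$ it is adjacent to every vertex of $T_0$, to exactly one of $a$ and $b$, and to no other vertex of $S$.

Each vertex of $X$ contributes at least 1 to $m$, so $x\le m\le t-1$. Therefore
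\begin{equation}\label{ybig}
y-x=q-2x\ge (d-1)^2+2\ge\max\{d+1,\ 2(d-1)\}.
\end{equation}
The last step uses $(d-1)(d-2)\ge0$ and $(d-2)^2+1>0$. Next,
\[
|Y\cap A|+x\ge|A|\ge|B|\ge|Y\cap B|=y-|Y\cap A|,
\]
so $|Y\cap A|\ge(y-x)/2\ge d-1$. Each vertex of $T_0$ has $y\ge d+1$ neighbors in $Y$. Hence
\begin{equation}\label{ynbrs}
|N(s)\cap Y|\ge d-1\qquad\forall s\in T .
\end{equation}

\medskip
\noindent{\bf Coloring the edges that leave $Q\cup T$.}
Let $G^+$ be obtained from $G$ by joining each $s\in T$ to $\Delta-\deg_G(s)$ new vertices of degree 1. Every vertex of $Q\cup T$ has degree $\Delta$ in $G^+$. Call an edge of $G^+$ {\it outer} if it has exactly one end in $Q\cup T$. Since $|Q\cup T|=\Delta+1$, the number of outer edges is twice the number of nonadjacent pairs in $Q\cup T$, namely
\[
2(m+w)+d(d-1)=\Delta+2\varepsilon .
\]
Consider the following three sets of outer edges.
\begin{itemize}
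\item $F_1$ consists of the $w$ edges $vb$ with $v\in B\setminus A$.
\item $F_2$ consists of the new edges at $a$. There are $\Delta-|A|\ge q-|A|\ge w$ of them.
\item $F_3$ consists of the new edges at the vertices of $T_0$, together with one edge from each $v\in Q\setminus(A\cup B)$ to $S\setminus(T\cup\{b\})$.
\end{itemize}
The edges required for $F_3$ exist, because such a vertex $v$ has at most $d-1$ neighbors in $T\cup\{b\}$. A vertex $s\in T_0$ has $(d-1)+(q-\deg_G(s))$ new edges, so \eqref{mformula} gives $|F_3|=m+(d-1)^2$.

By \eqref{eps}, each of $F_1,F_2,F_3$ has at least $\varepsilon$ edges. Moreover, edges from two different sets $F_i$ have no common end. So we can choose $\varepsilon$ edge-disjoint matchings, each consisting of one edge from each $F_i$. Give each of these matchings its own color, and give each of the other $\Delta-\varepsilon$ outer edges its own color. This uses exactly $\Delta$ colors, it is proper at every vertex, and
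\begin{equation}\label{odd}
\text{every color in $[\Delta]$ appears on an odd number of outer edges.}
\end{equation}

\medskip
\noindent{\bf Coloring the edges inside $X\cup T$.}
We first color the edges between $X$ and $T$ greedily. Let $vs$ be the next such edge, with $v\in X$ and $s\in T$. The edges from $s$ to $Y$ are uncolored, so by \eqref{ynbrs} at most $\Delta-d$ edges at $s$ are colored. At most $d-1$ edges at $v$ are colored. Hence a color is available for $vs$.

We then color the edges inside $X$ greedily. At most $\Delta-y-1$ edges are colored at each end of the next edge. By \eqref{ybig}, we have $\Delta=x+y+d-1\le2y-2$. Thus $2(\Delta-y-1)<\Delta$, and again a color is available.

\medskip
\noindent{\bf Amalgamating and detaching.}
Pass to $G^+/Y$. Its uncolored edges are exactly those between $\alpha$ and $X\cup T$. Each $u\in X\cup T$ has degree $\Delta$, so the number of uncolored edges at $u$ equals the number of colors missing at $u$. Assign these colors to these edges bijectively. All edges of $G^+/Y$ are now colored, properly at every vertex other than $\alpha$, and every vertex of $X\cup T$ meets every color exactly once.

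Fix $\ell\in[\Delta]$, and let $p_\ell$ be the number of edges of color $\ell$ at $\alpha$. All neighbors of $\alpha$ lie in $X\cup T\cup\{b\}$, so \eqref{ybig} gives
\[
p_\ell\le x+d+1\le y .
\]
The edges of color $\ell$ have $x+d+p_\ell$ ends in $X\cup T\cup\{\alpha\}$. An outer edge has one end in this set, and any other edge has two. So $x+d+p_\ell$ is odd by \eqref{odd}. Since $x+d+y=\Delta+1$ is also odd, we have $p_\ell\equiv y\pmod2$.

Thus \eqref{parity} holds. Apply Lemma \ref{detach} to $G^+$, taking as the sets $W_i$ the singletons of $X\cup T_0$ and the pair $\{a,b\}$. Here $h=x+d$ and $k=h+y-1=\Delta$. We obtain a $\Delta$-edge-coloring of $G^+$, and hence of $G$. \qed

\section{Corollaries and Open Problems}\label{corsec}
Let $G$ be a split graph whose vertices $v_1,\dots,v_n$ have degrees $\Delta=\delta_1\ge\dots\ge\delta_n$, and put $q=\max\{i\mid\delta_i\ge i-1\}$. Hammer and Simeone \cite{HS} showed that $\{v_1,\dots,v_q\}$ is a clique and $\{v_{q+1},\dots,v_n\}$ is independent. In this notation, the answer to Problem \ref{prob} is as follows.

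\begin{corollary}\label{degseq}
A split graph is Class 2 if and only if it is neighborhood-overfull, and this happens if and only if $\Delta$ is even and
\[
q(q-1)+2\sum_{i=q+1}^{\Delta+1}\delta_i>\Delta^2 .
\]
\end{corollary}
\begin{proof}
The set $Q=\{v_1,\dots,v_q\}$ is a split cover. For $T\subseteq S$ we have $e(Q\cup T)=\binom q2+\sum_{s\in T}\deg(s)$. Among sets of size $d$, this is largest for $T=\{v_{q+1},\dots,v_{\Delta+1}\}$. Now apply Theorem \ref{main}.
\end{proof}

In particular, split graphs with the same degree sequence have the same chromatic index.

\begin{corollary}
The chromatic index of a split graph can be computed in linear time, and an optimal edge-coloring can be found in polynomial time.
\end{corollary}
\begin{proof}
The degrees can be sorted, and the inequality of Corollary \ref{degseq} tested, in linear time. In the Class 2 case, the proof of Vizing's theorem gives the coloring. In the Class 1 case with $d=0$, we use a standard 1-factorization of $K_{\Delta+1}$.

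In the remaining case we follow Section \ref{proofsec}. The first reduction is not needed, because $Q$ is already a clique. There are at most $q^2d/2$ compressions, and after each one admissibility is tested by sorting degrees. The last admissible graph is colored by greedy steps and at most $q$ bipartite matchings. The compressions are then undone by the recoloring of Lemma \ref{compress}.
\end{proof}

When $d$ is large compared with $\sqrt q$, the obstruction cannot occur at all.

\begin{corollary}
A graph with a split cover satisfying $q\le(d-1)^2+1$ is Class 1. For every $d\ge1$, this bound is best possible.
\end{corollary}
\begin{proof}
We may assume that $\Delta$ is even. Then $q-(d-1)^2=\Delta-d(d-1)$ is even, so $d(d-1)\ge\Delta$. Every set $Q\cup T$ in \eqref{adm} contains at least $\binom d2\ge\Delta/2$ nonadjacent pairs, so the graph is admissible. On the other hand, for $q=(d-1)^2+2$ the graph $C(q,d)$ has $\Delta=d(d-1)+2$ and is not admissible.
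\end{proof}

Our last application concerns graphs that need not be chordal.

\begin{corollary}
Suppose that $V(G)$ is partitioned into a nonempty clique $K$, an independent set $S$, and an arbitrary set $R$ whose vertices are adjacent to every vertex of $K$ and to no vertex of $S$. Then $G$ is Class 2 if and only if it is neighborhood-overfull. The same conclusion holds for every graph with no induced $C_4$ or $2K_2$, except for $C_5$ together with any number of isolated vertices.
\end{corollary}
\begin{proof}
Put $Q=K\cup R$. A vertex $v\in K$ has degree $|Q|-1+|N(v)\cap S|\le\Delta$, and a vertex of $R$ has no neighbor in $S$. So $Q$ is a split cover, and Theorem \ref{main} applies. By \cite{BHPT}, a graph with no induced $C_4$ or $2K_2$ has a partition as above in which $R$ is empty or induces $C_5$, except that $K$ may be empty. If $K$ is empty, we obtain the stated exception.
\end{proof}

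We have not proved the conjecture of \cite{FMM} for all chordal graphs. Our argument stops at one set of $\Delta+1$ vertices that is nearly overfull. A chordal graph can contain many such sets far apart, and the parity conditions they impose must then be met simultaneously.

\begin{problem}
Decide whether, for every $\Delta$, each Class 2 chordal graph of maximum degree $\Delta$ is neighborhood-overfull.
\end{problem}

Lemma \ref{compress} does not require $Q$ to be a clique. Moreover, if a vertex cover has at most $\Delta$ vertices, then compressing two vertices outside it never raises the maximum degree. This suggests the next question. By the argument in the introduction, the answer is positive for sufficiently large $\Delta$.

\begin{problem}
Let $G$ be a Class 2 graph with a vertex cover of size at most $\Delta$. Must $G$ have a subgraph $H$ with more than $\Delta\lfloor|V(H)|/2\rfloor$ edges?
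\end{problem}

\end{document}
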